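\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\H{{\mathcal H}}
\def\B{{\mathcal B}}
\def\one{\mathbf 1}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Nonlocal diffusion with holes for arbitrary kernels]{Nonlocal diffusion in domains with holes: asymptotic behavior for arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=J*u-u$ outside a set of holes of finite measure in $\R^N$, on which $u$ is required to vanish. For $N\ge3$ and \emph{every} probability density $J$, the solution is asymptotic to a multiple of a stationary solution times a solution of the problem without holes. No symmetry, smoothness, moment or scaling condition is imposed on $J$. For bounded holes we prove, again for every kernel, a pointwise error estimate with the optimal rate $t^{-1/2}$. The restriction on the dimension is sharp. For $N\le2$ we characterize the even transient kernels for which the asymptotic formula holds, and we construct a smooth radial one for which it fails.
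\end{abstract}

\maketitle

\section{Introduction}

Let $\H\subset\R^N$ be a Borel set of finite measure, the union of the holes, and let $\Omega=\R^N\setminus\H$. We are concerned with the behavior as $t\to\infty$ of the solution of
\begin{equation}\label{problem}
\begin{cases}
\partial_tu=Lu:=J*u-u&\text{in }\Omega\times(0,\infty),\\
u=0&\text{in }\H\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^N.
\end{cases}
\end{equation}
By a \emph{kernel} we mean any Borel function $J\ge0$ with $\int J=1$. The datum $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ vanishes in $\H$ and may change sign. The problem describes particles that jump at unit rate, with jumps of density $J$, and are removed when they land in a hole; see \cite{AMRT} for models of this kind.

Without holes, the behavior depends on the tails of $J$. It is Gaussian if $J$ has a finite second moment, and is given by a fractional heat kernel for suitable power tails \cite{CCR}. A general kernel need not have a self-similar profile or a power rate of decay. We therefore take as a reference a solution $v$ of $\partial_tv=Lv$ in the whole space, whose initial datum is a smooth, compactly supported probability density, and we put
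$$
m(t)=\|v(\cdot,t)\|_\infty .
$$
A convenient datum is fixed in Section~\ref{sec:prel}. Any other choice changes $v$ by $o(m(t))$; see Corollary~\ref{cor:ratio}.

The problem with holes was first studied by Cort\'azar, Elgueta, Quir\'os and Wolanski \cite{CEQW}. They assume that $N\ge3$, that $\H$ is bounded and smooth, and that $J$ is smooth, radial and compactly supported, with $J(0)>0$. Their main theorem states that
\begin{equation}\label{old}
t^{N/2}\|u(\cdot,t)-M^*\phi\,\Gamma(\cdot,t)\|_\infty\to0 .
\end{equation}
Here $\Gamma$ is a Gaussian heat kernel, $M^*=\int u_0\phi$, and $\phi$ is the bounded solution of
\begin{equation}\label{stationary}
J*\phi=\phi\ \text{ in }\Omega,\qquad\phi=0\ \text{ in }\H,\qquad \phi(x)\to1\ \text{ as }|x|\to\infty,\ x\in\Omega .
\end{equation}
They expected similar results for more general kernels. We show that no hypothesis on the kernel is needed. For $N\ge3$, problem \eqref{stationary} always has a unique bounded solution. Let $\phi^*$ be the one corresponding to the reflected kernel $J(-x)$, and let
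$$
M^*=\int u_0\phi^* .
$$

\begin{teo}\label{thm:main}
Let $N\ge3$. For every kernel $J$ and every $\H$ of finite measure,
\begin{equation}\label{result}
\frac1{m(t)}\,\|u(\cdot,t)-M^*\phi\,v(\cdot,t)\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}
\end{teo}

The error also obeys a bound of the same form for all kernels. Let $S_tf$ denote the solution of the problem without holes with datum $f$, and let $\|f\|=\max\{\|f\|_1,\|f\|_\infty\}$.

\begin{teo}\label{thm:rate}
Let $N\ge3$, let $J$ be any kernel and let $\H$ be bounded. There is a constant $C=C(J,\H)$ such that, for all $t>0$ and $\lambda\ge1$,
\begin{equation}\label{rate}
\big|u(\cdot,t)-\phi\,S_t(\phi^*u_0)\big|\le\frac{C\lambda}{\sqrt t}\Big(S_t|u_0|+t^{-N/2}e^{-\lambda^2}\|u_0\|\Big)\quad\text{in }\R^N.
\end{equation}
If moreover $\int|x||u_0|<\infty$, then $\|u(\cdot,t)-M^*\phi\,v(\cdot,t)\|_\infty=O(t^{-(N+1)/2})$.
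\end{teo}

As a consequence we obtain the exact range of validity of the Gaussian behavior, and its rate. If $J$ has a finite second moment, let $b=\int aJ(a)\,da$ and $\Sigma=\int aa^{\top}J(a)\,da$, and let $\Gamma(\cdot,t)$ be the Gaussian density with mean $tb$ and covariance $t\Sigma$.

\begin{coro}\label{cor:gauss}
Let $N\ge3$.
\begin{itemize}
\item[(i)] If $\int|a|^2J<\infty$, then \eqref{old} holds. Otherwise $t^{N/2}\|u(\cdot,t)\|_\infty\to0$.
\item[(ii)] If $\int|a|^3J<\infty$, $\H$ is bounded and $\int|x||u_0|<\infty$, then the left-hand side of \eqref{old} is $O(t^{-1/2})$. For each such $J$ and $\H$ there is $0\le u_0\in C_c^\infty$ for which it is at least $t^{-1/2}$ for all large $t$.
\end{itemize}
\end{coro}

When $N\le2$, problem \eqref{stationary} is still uniquely solvable if $\int_0^\infty m<\infty$. For even kernels this condition means transience. It is natural to ask whether it implies \eqref{result}. The answer is negative, and the relevant condition is
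\begin{equation}\label{subexp}
\lim_{A\to\infty}\ \limsup_{t\to\infty}\ \frac1{m(t)}\int_A^{t-A}m(s)m(t-s)\,ds=0 .
\end{equation}

\begin{teo}\label{thm:low}
Let $N\in\{1,2\}$, and consider kernels with $\int_0^\infty m<\infty$.
\begin{itemize}
\item[(i)] Condition \eqref{subexp} implies \eqref{result} for all $\H$ and $u_0$.
\item[(ii)] If $J$ is even and \eqref{result} holds for one $\H$ of positive measure and one $u_0\ge0$ with $M^*>0$, then \eqref{subexp} holds.
\item[(iii)] There is such a kernel, smooth, positive and radially decreasing, for which \eqref{result} fails for every $\H$ of positive measure and every nontrivial $u_0\ge0$.
\end{itemize}
\end{teo}

\begin{rem}
In \eqref{rate} we may let $\lambda$ depend on $(x,t)$. Thus the error is $o(S_t|u_0|(x))$ wherever $S_t|u_0|(x)\ge e^{-o(t)}$, and not only where the solution is comparable to its maximum.
\end{rem}

\begin{rem}
If $J$ is radial and $1-\hat J(\xi)\sim c|\xi|^\alpha$ at the origin, with $0<\alpha<2$, then $v$ differs by $o(t^{-N/\alpha})$ from a fractional heat kernel \cite{CCR}. Hence the fractional version of \eqref{old} holds whenever $N>\alpha$.
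\end{rem}

The authors of \cite{CEQW} later treated compactly supported kernels in dimensions one and two \cite{CEQW1,CEQW2}. Those kernels are recurrent, the decay rate changes, and we do not consider that case. Apart from \cite{CEQW}, the closest results we know concern random walks on $\mathbb Z^N$. Doney and Korshunov \cite{DK} found the asymptotics of the first return probabilities of transient walks that are asymptotically stable without centering, using locally subexponential distributions. Condition \eqref{subexp} is of that type, and parts (i) and (ii) of Theorem~\ref{thm:low} are in the spirit of \cite{CNW,EGV}. For ratio theorems and recurrent walks killed on a finite set, see \cite{Kesten,U2,U3}.

For the local heat equation, the factorization of the Dirichlet heat kernel into two harmonic profiles and the free kernel was proved in \cite{CMS} on compact sets and in \cite{U1} up to distances $o(t)$. Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ} obtained a uniform rate $t^{-\sigma}$, for some $\sigma<1/2$, under a logarithmic Sobolev hypothesis.

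The barriers of \cite{CEQW} and the local limit theorem used in \cite{DK} are not available for an arbitrary kernel. Our substitute is the inequality
\begin{equation}\label{mm}
m(s)\,m(t-s)\le C(1+s)^{-N/2}m(t),\qquad0\le s\le t/2,
\end{equation}
which holds for every kernel and gives \eqref{subexp} when $N\ge3$. To prove it we freeze the jumps made by a particle up to time $t$, which fixes its final position, and use only the randomness of the jump times. A first order expansion of the same computation leads to Theorem~\ref{thm:rate}.

\medskip
\noindent\textsc{Notations. }Functions are Borel and defined at every point, and $\|\cdot\|_\infty$ is the supremum norm. We write $u(t)=u(\cdot,t)$, $\hat f(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$ and $|k|_2=(\int|k|^2J)^{1/2}$. Unless otherwise indicated, the constants $C,c>0$ depend only on $J$ and $\H$.

\section{Preliminaries}\label{sec:prel}

\noindent\textsc{On the notion of solution. }Let $Kf=\one_\Omega\,(J*f)$ and $\B f=\one_\H\,(J*f)$. These operators are bounded on $L^1$ and on the space of bounded functions. We have
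$$
S_tf=e^{tL}f=\mu_t*f,\qquad\mu_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n},
$$
and the solution of \eqref{problem} is
$$
u(t)=P_tu_0,\qquad P_t=e^{t(L-\B)}=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}K^n .
$$
Clearly $0\le P_tf\le S_tf$ for $f\ge0$, and
\begin{equation}\label{onestep}
\mu_s+J*\mu_s\le e\,\mu_{s+1}.
\end{equation}

\medskip
\noindent\textsc{Representation formulas. }Duhamel's formula reads
\begin{equation}\label{duhamel}
S_t-P_t=\int_0^tS_{t-s}\B P_s\,ds=\int_0^tP_s\B S_{t-s}\,ds .
\end{equation}
Let $Z_1,Z_2,\dots$ be independent vectors with density $J$, and let $n_t$ be an independent Poisson process of rate one. Then $X_t=\sum_{i\le n_t}Z_i$ has independent increments and law $\mu_t$, so that $S_tf(x)=\E f(x-X_t)$. For a bounded function $k$ put
$$
D_t(k)=\frac1t\sum_{i\le n_t}k(Z_i)-\int kJ .
$$
Conditioning on $n_t$ gives $\E|D_t(k)|^2=|k|_2^2/t$ and the classical formulas of Campbell and Mecke,
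\begin{gather}
\E\exp\Big(\sum_{i\le n_t}k(Z_i)\Big)=\exp\Big(t\int(e^k-1)J\Big),\label{campbell}\\
\E\big[f(x-X_t)D_t(k)\big]=\int k(a)\big(S_tf(x-a)-S_tf(x)\big)J(a)\,da .\label{mecke}
\end{gather}

Fix an even $\zeta\in C_c^\infty$, positive on the closed unit ball, with $0\le\zeta\le1$ and $\int\zeta=1$. We take $v_0=\zeta*\zeta$ and $v(t)=S_tv_0$. Then $\hat v_0\ge0$, $\|v_0\|=1$, and $m$ is positive and nonincreasing. With $\Psi=1-\hat J$ and $\psi=\Re\Psi$,
\begin{equation}\label{fourier}
v(x,t)=(2\pi)^{-N}\int\hat v_0(\xi)e^{-i\xi\cdot x}e^{-t\Psi(\xi)}\,d\xi .
\end{equation}

\medskip
\noindent\textsc{Time decay. }The function $J*J$ lies above the nontrivial continuous function $\min\{J,1\}*\min\{J,1\}$. Hence
\begin{equation}\label{minor}
J*J\ge\kappa Q
\end{equation}
for some $\kappa\in(0,1)$, where $Q$ is the uniform density on some cube with sides parallel to the axes. The following estimates are standard.

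\begin{lema}\label{lem:decay}
We have
\begin{equation}\label{decay}
\|S_tf\|_\infty\le C(1+t)^{-N/2}\|f\|,\qquad\|S_t\nabla\zeta\|_1\le Ct^{-1/2}.
\end{equation}
Moreover, $e^{\delta t}m(t)\to\infty$ for every $\delta>0$.
\end{lema}

\begin{proof}
By \eqref{minor}, $\mu_t$ is a mixture of measures $Q^{*j}*\nu$, with $\nu$ a probability measure. Given $n_t$, the index $j$ is binomial with parameters $\lfloor n_t/2\rfloor$ and $\kappa$. Thus $\E e^{-j}\le Ce^{-2ct}$, and $j>ct$ except with probability at most $Ce^{-ct}$. For $j\ge1$, $Q^{*j}$ is a product of one-dimensional unimodal densities bounded by $Cj^{-1/2}$. So it is bounded by $Cj^{-N/2}$, and its gradient has total variation at most $Cj^{-1/2}$. This gives \eqref{decay}.

Next choose $R$ with $\int_{|a|>R}J\le\delta/2$. Jumps longer than $R$ and the remaining jumps form independent Poisson processes. With probability at least $\frac12e^{-\delta t/2}$ there are, up to time $t$, none of the former and at most $2t$ of the latter. Hence $v(t)$ has at least that mass in a ball of radius $2Rt+C$, and the last assertion follows.
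\end{proof}

Put $q(\xi)=\min\{|\xi|^2,1\}$ and fix $R_0$ with $\int_{|a|\le R_0}J>0$. Taylor's formula near the origin, continuity and the Riemann--Lebesgue lemma give
\begin{equation}\label{lower}
\psi(\xi)\ge\int_{|a|\le R_0}(1-\cos\xi\cdot a)J(a)\,da\ge c\,q(\xi).
\end{equation}
Heavy tails improve the decay. We measure this with
$$
W(s)=1+\int\min\{|a|^2,s\}J(a)\,da .
$$
Note that $W$ is continuous and nondecreasing, and that $W(s)/s$ is nonincreasing. The proof of the next lemma follows Esseen's method for concentration functions \cite{Esseen}.

\begin{lema}\label{lem:esseen}
For $s\ge1$, $\int\hat v_0\,e^{-s\psi/2}\,d\xi\le Cs^{-N/2}W(s)^{-1/2}$.
\end{lema}

\begin{proof}
The region $|\xi|\ge1$ contributes at most $Ce^{-cs}$, which suffices because $W(s)\le1+s$. For $|\xi|\le1$ the integrand is at most $e^{-cs|\xi|^2}e^{-s\psi/4}$. Let $W_1=W(s)-1\ge cW(s)$, and let $\nu$ be the probability measure $W_1^{-1}\min\{|a|^2,s\}J(a)\,da$. By Jensen's inequality,
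$$
e^{-s\psi(\xi)/4}\le\int\exp\Big(-\frac{W_1(1-\cos\xi\cdot a)}{4\min\{|a|^2/s,1\}}\Big)\,\nu(da).
$$
Rescale $\xi$ by $\sqrt s$, integrate in the directions orthogonal to $a$, and put $\alpha=|a|/\sqrt s$. It remains to see that
$$
\int_\R e^{-cy^2}\exp\Big(-\frac{W_1(1-\cos\alpha y)}{4\min\{\alpha^2,1\}}\Big)\,dy\le CW_1^{-1/2}.
$$
The integral of the second factor over a period is at most $C\min\{\alpha,1\}/(\alpha\sqrt{W_1})$. The maxima of the first factor over the successive periods add up to at most $C(1+\alpha)$. The product of these two bounds gives the claim.
\end{proof}

\section{Estimates for the problem without holes}\label{sec:free}

In this section $T$ and $\ep$ satisfy $T^{-1/2}\le\ep\le\ep_0$, where $\ep_0\le1/2$ is a small constant depending only on $J$. We put
$$
\eta=T^{-N/2}e^{-\ep^2T},\qquad V=v+\eta .
$$
Constants never depend on $T$ or $\ep$.

\subsection{A Harnack inequality}
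We first show that prescribing the final position of a particle has little effect on the statistics of its jumps.

\begin{lema}\label{lem:weights}
Let $f\ge0$, $\|f\|\le1$, $x\in\R^N$ and $t\in[T/4,2T]$. Write $\langle Y\rangle=\E[f(x-X_t)Y]$ and $F=S_tf(x)+\eta$. For bounded $k$ and $1\le j\le4$,
\begin{equation}\label{moments}
\big\langle|D_t(k)|^j\big\rangle\le C\big(\ep|k|_2+\ep^2\|k\|_\infty\big)^jF .
\end{equation}
If $0\le k\le2$ and $0\le s\le\ep^{-2}$, then
\begin{equation}\label{negexp}
\Big\langle\exp\Big(-\frac s{4t}\sum_{i\le n_t}k(Z_i)\Big)\Big\rangle\le Ce^{-cs\int kJ}F .
\end{equation}
\end{lema}

\begin{proof}
Let $p=\ep^2T\ge1$. Suppose that $Y\ge0$ depends only on the jumps made in one of the two halves of $[0,t]$. Averaging first over the other half and using \eqref{decay}, we get $\langle Y^p\rangle\le CT^{-N/2}\E Y^p=Ce^p\eta\,\E Y^p$. By H\"older's inequality,
\begin{equation}\label{holder}
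\langle Y\rangle\le\langle Y^p\rangle^{1/p}\langle1\rangle^{1-1/p}\le CF\,(\E Y^p)^{1/p}.
\end{equation}

For \eqref{moments} we may assume that $k$ is real and $|k|_2/\ep+\|k\|_\infty=1$. Write $tD_t(k)=Y_1+Y_2$, where $Y_1,Y_2$ are the centered sums over the two halves. Since $e^y-1-y\le y^2$ for $|y|\le1$, \eqref{campbell} gives $\E e^{|Y_i|}\le2e^p$. As $|y|^{jp}\le(jp)^{jp}e^{|y|}$, it follows from \eqref{holder} that $\langle|Y_i|^j\rangle\le Cp^jF$. This proves \eqref{moments}, because $p/t\le4\ep^2$.

For \eqref{negexp}, keep only the jumps of the first half, and call the resulting larger variable $Y$. We have $psk/(4t)\le2$, and $1-e^{-y}\ge y/3$ on $[0,2]$. Hence $\E Y^p\le\exp(-\frac{ps}{24}\int kJ)$ by \eqref{campbell}, and we apply \eqref{holder}.
\end{proof}

The next result is a quantitative form of the ratio limit theorems of Stone \cite{Stone}. Counting jumps also underlies the gradient estimates on discrete groups in \cite{HHPS}.

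\begin{prop}\label{prop:harnack}
Let $f\ge0$, $\|f\|\le1$ and $F(x,t)=S_tf(x)+\eta$. For $t,t'\in[T/4,2T]$ and $x,x'\in\R^N$,
\begin{equation}\label{harnack}
|LF(x,t)|\le C\ep F(x,t),\qquad\Big|\log\frac{F(x,t)}{F(x',t')}\Big|\le C\ep\big(1+|x-x'|+|t-t'|\big).
\end{equation}
Moreover,
\begin{equation}\label{smooth}
|S_tf-v(t)*f|\le C\ep\big(\min\{S_tf,\,v(t)*f\}+\eta\big).
\end{equation}
\end{prop}

\begin{proof}
We omit the variable $t$. For fixed $x$, use \eqref{mecke} and \eqref{moments} with $k(a)=\operatorname{sign}(F(x-a)-F(x))$. This gives
$$
\int|F(x-a)-F(x)|J(a)\,da\le C\ep F(x).
$$
In particular $|\partial_tF|=|LF|\le C\ep F$ and $J*F\le CF$. Applying the inequality twice, we see that it also holds with $J*J$ in place of $J$.

By \eqref{minor}, $J*J\ge c$ in some ball $B(a_0;2r)$. Let $|x-x'|\le r$. Averaging $|F(x)-F(z)|+|F(z)-F(x')|$ over $z\in B(x-a_0;r)$, we obtain
$$
|F(x)-F(x')|\le C\ep\big(F(x)+F(x')\big).
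$$
If $\ep_0$ is small, this yields $|\log(F(x)/F(x'))|\le C\ep$. Iteration and the bound for $\partial_tF$ prove \eqref{harnack}. Finally, $v(t)*f+\eta=v_0*F$, which lies between $e^{-C\ep}F$ and $e^{C\ep}F$. This gives \eqref{smooth}.
\end{proof}

\begin{coro}\label{cor:ratio}
For $f\in L^1\cap L^\infty$ and $t\ge0$ we have $\|S_tf\|_\infty\le Cm(t)\|f\|$. For fixed $A\ge0$ and $y\in\R^N$, as $t\to\infty$,
$$
\|v(\cdot-y,t)-v(t)\|_\infty=o(m(t)),\qquad\Big\|S_{t-A}f-v(t)\int f\Big\|_\infty=o(m(t)).
$$
\end{coro}

\begin{proof}
We may assume that $f\ge0$ and $\|f\|\le1$. Fix $\ep$ and take $T=t$ large. Then $\eta=o(m(t))$ by Lemma~\ref{lem:decay}, so Proposition~\ref{prop:harnack} gives
$$
\|v(\cdot-y,t)-v(t)\|_\infty\le C_y\,\ep m(t),\qquad\|S_{t-A}f-v(t)*f\|_\infty\le C_A\,\ep m(t).
$$
The case $A=0$, $\ep=\ep_0$ proves the first assertion for large $t$, and for bounded $t$ it is trivial. The limits follow since $\ep$ is arbitrary, using dominated convergence in $v(t)*f$.
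\end{proof}

\begin{coro}\label{cor:der}
For $t\in[T/2,2T]$ we have $|\nabla v(t)|\le C\ep V(t)$ and $|D^2v(t)|\le C\ep^2V(t)$.
\end{coro}

\begin{proof}
Let $f$ be bounded and supported in a fixed ball, and let $\tau\in[T/4,2T]$. Apply \eqref{smooth} to $f_\pm/\|f\|$ and \eqref{harnack} to $V$. We get $|S_\tau f-v(\tau)\int f|\le C\ep\|f\|V(\tau)$. This proves the gradient bound, and also $|S_{t/2}\partial_i\zeta|\le C\ep V(t/2)$. Since $\partial_{ij}v(t)=S_{t/2}\partial_i\zeta*S_{t/2}\partial_j\zeta$,
$$
|\partial_{ij}v(t)|\le C\ep^2\,v(t/2)*V(t/2)+C\ep\eta\,\|S_{t/2}\partial_j\zeta\|_1 .
$$
The convolution equals $v_0*V(t)\le CV(t)$, and the last norm is at most $C\ep$ by \eqref{decay}.
\end{proof}

\subsection{A product inequality}

\begin{prop}\label{prop:product}
For $t\in[T/2,2T]$, $0\le s\le t/2$ and $x,w\in\R^N$,
\begin{equation}\label{product}
v(w,s)\,V(x-w,t-s)\le C(1+s)^{-N/2}V(x,t).
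\end{equation}
Consequently, \eqref{mm} holds for every kernel, and so does \eqref{subexp} if $N\ge3$.
\end{prop}

\begin{proof}
Let $\langle Y\rangle=\E[v_0(x-X_t)Y]$. By independence of the increments and \eqref{harnack},
\begin{equation}\label{bridge}
\begin{aligned}
\langle v_0(w-X_s)\rangle+\eta\,v(w,s)&=\int v_0(w-y)V(x-y,t-s)\,\mu_s(dy)\\
&=(1+O(\ep))\,v(w,s)V(x-w,t-s).
\end{aligned}
\end{equation}
Given the unordered collection of jumps made up to time $t$, each one occurs before time $s$ with probability $\rho=s/t\le1/2$, independently of the others. This collection determines $X_t$. Therefore
\begin{equation}\label{chi}
\langle v_0(w-X_s)\rangle=(2\pi)^{-N}\int\hat v_0(\xi)e^{-i\xi\cdot w}\langle\chi\rangle\,d\xi,\qquad\chi=\prod_{j\le n_t}\big(1-\rho\,e_\xi(Z_j)\big),
\end{equation}
where $e_\xi(a)=1-e^{i\xi\cdot a}$. Let $\tilde\Psi=t^{-1}\sum_{j\le n_t}e_\xi(Z_j)$ and $\tilde\psi=\Re\tilde\Psi\ge0$. Since $|e_\xi|^2=2\Re e_\xi$,
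\begin{equation}\label{factor}
|1-\rho e_\xi|^2=1-2\rho(1-\rho)\Re e_\xi\le e^{-\rho\Re e_\xi},
\end{equation}
and so $|\chi|\le e^{-s\tilde\psi/2}$.

Fix $\xi\ne0$ and let $k(a)=\one_{\{|a|\le R_0\}}\Re e_\xi(a)/\big((2+R_0^2)q(\xi)\big)$. Then $0\le k\le1$, and by \eqref{lower} $\int kJ\ge4c_0$ for some $c_0>0$ independent of $\xi$. Formula \eqref{campbell} gives $\E e^{-\sum k(Z_j)}\le e^{-2c_0t}$. Outside an event of probability at most $e^{-c_0t}$ we thus have $\sum k(Z_j)\ge c_0t$, and hence $\tilde\psi\ge2c_0q(\xi)$. It follows that
$$
\langle|\chi|\rangle\le e^{-c_0sq(\xi)}v(x,t)+e^{-c_0t}.
$$
If $\ep_0^2\le c_0/4$, then $e^{-c_0t}\le CT^{-N/2}\eta$. Integrating in \eqref{chi} and using \eqref{bridge}, we obtain \eqref{product}.

Now take $T=t$ and $\ep=\ep_0$, so that $\eta\le Cm(t)$. The supremum over $w$ and $x$ gives \eqref{mm} for large $t$, and for bounded $t$ it is trivial. If $N\ge3$, the quotient in \eqref{subexp} is then at most $CA^{1-N/2}$.
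\end{proof}

\subsection{A sharp comparison}
We now compare $v(x-w,t-s)$ with $v(x,t)$. The following lemma controls the linear term of the expansion. For $N\ge4$ it follows at once from the first step of the proof, keeping the factor $s^{-N/2}$. The remaining steps avoid the loss of a logarithm when $N=3$.

\begin{lema}\label{lem:linear}
Let $N\ge3$, $t\in[T/2,2T]$ and $x,w\in\R^N$. Put
$$
h(a)=\frac{v(x-a,t)-v(x,t)}{V(x,t)},\qquad g_s(a)=s\big(v(w-a,s)-v(w,s)\big),\qquad I(s)=\int g_shJ .
$$
Then $\int_0^{\ep^{-2}}|I(s)|\,ds\le C\ep$.
\end{lema}

\begin{proof}
\textsf{Basic bounds. }By \eqref{mecke} and \eqref{moments}, for every bounded $k$,
\begin{equation}\label{dual}
\Big|\int khJ\Big|\le C\big(\ep|k|_2+\ep^2\|k\|_\infty\big).
\end{equation}
In particular $|I(s)|\le C\ep$ for $s\le1$. From now on $s\ge1$. Since $|e_\xi|_2^2=2\psi(\xi)$, formula \eqref{fourier} and Minkowski's inequality give $|g_s|_2\le Cs\int\hat v_0\sqrt\psi\,e^{-s\psi}\,d\xi$. By Lemmas~\ref{lem:decay} and~\ref{lem:esseen}, and since $s^{-N/2}\le s^{-3/2}$,
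\begin{equation}\label{gs}
|g_s|_2\le Cs^{-1}W(s)^{-1/2},\qquad\|g_s\|_\infty\le Cs^{-1/2}.
\end{equation}
Hence $|I(s)|\le C\ep s^{-1}W(s)^{-1/2}+C\ep^2s^{-1/2}$. The integral of $\ep^2s^{-1/2}$ over $(0,\ep^{-2})$ is $2\ep$.

\smallskip\noindent
\textsf{Large values of $s$. }Define $\sigma\le\ep^{-2}$ by $\sigma W(\sigma)=\ep^{-2}$, and put $W_0=W(\sigma)$ and $s_0=\sigma/W_0$. We have $W(s)\ge s/s_0$ for $s\le\sigma$, and $W(s)\ge W_0$ for $s\ge\sigma$. Thus
$$
\int_{s_0}^{\ep^{-2}}W(s)^{-1/2}\,\frac{ds}s\le2+W_0^{-1/2}\log W_0\le3 .
$$
It remains to consider $1\le s\le s_0$.

\smallskip\noindent
\textsf{Linearization of $h$. }Let $\theta=-\nabla v(x,t)/V(x,t)$ and $\ell(a)=\theta\cdot a\,\one_{\{|a|^2\le\sigma\}}$. Corollary~\ref{cor:der} and \eqref{harnack} give $|\theta|\le C\ep$, $\|\ell\|_\infty\le C$, and $|h(a)-\ell(a)|\le C\ep^2|a|^2$ for $|a|^2\le\sigma$. For $r^2\le\sigma$ we therefore have
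\begin{equation}\label{cut}
\big|(h-\ell)\one_{\{|a|\le r\}}\big|_2\le C\ep^2r\sqrt{W_0},\qquad\int_{|a|>r}J\le\frac{W_0}{r^2}.
\end{equation}
By \eqref{dual}, and \eqref{cut} with $r^2=\sigma$,
$$
|\ell|_2^2=\int\ell hJ+\int\ell(\ell-h)J\le C(\ep|\ell|_2+\ep^2).
$$
So $|\ell|_2\le C\ep$, and \eqref{dual} also holds with $h-\ell$ in place of $h$.

Choose $r^2=\sqrt s/\ep$. Then $r^2\le\sigma$ and $\ep r\sqrt{W_0}=\sqrt{sW_0}/r=(s/s_0)^{1/4}$. We use the Cauchy--Schwarz inequality on $\{|a|\le r\}$, and \eqref{dual} for $h-\ell$ with $k=g_s\one_{\{|a|>r\}}$. By \eqref{gs} and \eqref{cut},
$$
\Big|\int g_s(h-\ell)J\Big|\le\frac{C\ep}s\Big(\frac s{s_0}\Big)^{1/4}+C\ep^2s^{-1/2}.
$$
The integral of the right-hand side over $(0,s_0)$ is at most $C\ep$.

\smallskip\noindent
\textsf{The linear part. }Let $\beta=\int\ell J$ and $Y=sD_s(\ell)=\sum_{i\le n_s}\ell(Z_i)-\beta s$. Write $[\,\cdot\,]=\E[v_0(w-X_s)\,\cdot\,]$, so that $\int g_s\ell J=[Y]$ by \eqref{mecke}. Let $\mathcal A$ be the event that some jump before time $s$ is longer than $\sqrt\sigma$. By \eqref{cut}, such jumps occur at rate at most $1/s_0$. Split $Y$ and $\mathcal A$ according to the two halves of $[0,s]$, and for each piece average first over the other half. This gives
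$$
[1]\le Cs^{-3/2},\qquad[Y^2]\le Cs^{-3/2}\ep^2s,\qquad[\one_{\mathcal A}]\le Cs^{-3/2}\,s/s_0 .
$$
Hence $|[Y\one_{\mathcal A}]|\le C\ep s^{-1}(s/s_0)^{1/2}$, whose integral over $(0,s_0)$ is at most $C\ep$.

Outside $\mathcal A$ we have $Y=\theta\cdot X_s-\beta s$. This equals $\theta\cdot w-\beta s+O(\ep)$ when $v_0(w-X_s)\ne0$. Put $y(s)=|\theta\cdot w-\beta s|/(\ep\sqrt s)$. The bounds for $[1]$ and $[Y^2]$ imply $[\one_{\mathcal A^c}]\le Cs^{-3/2}\min\{1,y^{-2}\}$, and so
$$
|[Y\one_{\mathcal A^c}]|\le C\ep s^{-1}\min\{y,1/y\}+C\ep s^{-3/2}.
$$
Finally, $\int_0^\infty\min\{y,1/y\}\,ds/s$ is bounded by an absolute constant. Indeed, $y$ is comparable to a multiple of $s^{-1/2}$ where $|\beta|s\le|\theta\cdot w|/2$, and to a multiple of $s^{1/2}$ where $|\beta|s\ge2|\theta\cdot w|$. The remaining set has $ds/s$ measure at most $\log4$.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $N\ge3$, $t\in[T/2,2T]$ and $x,w\in\R^N$. Then
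$$
\int_0^{t/2}v(w,s)\,|v(x-w,t-s)-v(x,t)|\,ds\le C\ep V(x,t).
$$
\end{prop}

\begin{proof}
Write $V=V(x,t)$. By \eqref{product} and \eqref{decay}, the range $s\ge\ep^{-2}$ contributes at most $C\ep^{N-2}V$. Let $s\le\min\{\ep^{-2},t/2\}$, and keep the notation of the proof of Proposition~\ref{prop:product}. By \eqref{fourier} and \eqref{product}--\eqref{chi},
\begin{equation}\label{diff}
\begin{aligned}
v(w,s)\big(v(x-w,t-s)-v(x,t)\big)&=(2\pi)^{-N}\int\hat v_0\,e^{-i\xi\cdot w}\big\langle\chi-e^{-s\Psi}\big\rangle\,d\xi\\
&\quad+O\big(\ep(1+s)^{-N/2}V\big).
\end{aligned}
\end{equation}

We compare $\chi$ with $e^{-s\tilde\Psi}=\prod_je^{-\rho e_\xi(Z_j)}$ one factor at a time. Corresponding factors differ by at most $\rho^2\Re e_\xi(Z_j)$. By \eqref{factor}, both have modulus at most $e^{-\rho\Re e_\xi(Z_j)/2}$, a number which is at least $e^{-1/2}$. Since $\rho\le2\ep^2s$,
$$
|\chi-e^{-s\tilde\Psi}|\le C\rho\,s\tilde\psi\,e^{-s\tilde\psi/2}\le C\ep^2s\,e^{-s\tilde\psi/4}.
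$$
Next, $\tilde\Psi=\Psi+D$ with $D=D_t(e_\xi)$. By Taylor's formula,
$$
|e^{-s\tilde\Psi}-e^{-s\Psi}+sDe^{-s\Psi}|\le s^2|D|^2\big(e^{-s\psi}+e^{-s\tilde\psi}\big).
$$
Lemma~\ref{lem:weights} gives $\langle|D|^4\rangle\le C(\ep^2\psi+\ep^4)^2V$ and $\langle e^{-s\tilde\psi/4}\rangle\le Ce^{-cs\psi}V$. Using the Cauchy--Schwarz inequality, $\ep^2s\le1$ and \eqref{lower}, we get
$$
\big\langle\chi-e^{-s\Psi}\big\rangle=-se^{-s\Psi}\langle D\rangle+O\big(\ep^2s\,e^{-csq(\xi)}V\big).
$$
By \eqref{mecke}, $\langle D\rangle=V\int e_\xi hJ$, with $h$ as in Lemma~\ref{lem:linear}. Hence, by \eqref{fourier}, the right-hand side of \eqref{diff} equals
$$
V\,I(s)+O\big(\ep^2(1+s)^{-1/2}V+\ep(1+s)^{-3/2}V\big).
$$
We integrate in $s$ and apply Lemma~\ref{lem:linear}.
\end{proof}

\section{The stationary problem}

From now on we assume that $\int_0^\infty m<\infty$, and we put $\bar m(t)=m(t)+\int_t^\infty m$. If $N\ge3$, this assumption holds by \eqref{decay}, and $\bar m(t)\le Ct^{-1/2}$.

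\begin{prop}\label{prop:phi}
Problem \eqref{stationary} has a unique bounded solution. It satisfies $0\le\phi\le1$ and
\begin{equation}\label{tophi}
\|P_t1-\phi\|_\infty+\|P_t\one_\Omega-\phi\|_\infty\le C\bar m(t).
\end{equation}
If $\H$ has positive measure, then $\int_\H(J*\phi)^2>0$.
\end{prop}

\begin{proof}
\textsf{Existence. }By \eqref{duhamel} and Corollary~\ref{cor:ratio},
\begin{equation}\label{P1}
P_t1=1-\int_0^tP_s\one_\H\,ds,\qquad0\le P_s\one_\H\le S_s\one_\H\le Cm(s).
\end{equation}
So $P_t1$ decreases to a function $\phi$ with values in $[0,1]$, and \eqref{tophi} holds. Since $P_t\phi=\phi$ for all $t$, we have $K\phi=\phi$. In $\Omega$, the function $S_s\one_\H$ is the convolution of $\one_\H$ with an integrable function, so it tends to zero at infinity. By dominated convergence, so does $1-\phi$.

\smallskip\noindent
\textsf{Uniqueness. }Let $d$ be the difference of two bounded solutions, and let $\delta>0$. Then $|d|\le\delta+f$ for some $f\in L^1\cap L^\infty$. Hence $|d|=|P_td|\le\delta+S_tf\to\delta$, and $d=0$.

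\smallskip\noindent
\textsf{Positivity. }The same argument shows that $S_t(1-\phi)\to0$. If $J*\phi=0$ a.e.\ in $\H$, then $L\phi=0$ a.e.\ in $\R^N$, and so $\phi=S_t\phi\to1$ a.e. This forces $\H$ to have measure zero.
\end{proof}

\section{Conservation law and asymptotic mass}

The reflected kernel has the same function $m$, because $v_0$ is even. Hence Proposition~\ref{prop:phi} applies to $\phi^*$ and to the corresponding semigroup $P_t^*$.

\begin{prop}\label{prop:mass}
If $f\in L^1$ vanishes in $\H$, then $\int\phi^*P_tf=\int\phi^*f$ and
\begin{equation}\label{mass}
\Big|\int P_tf-\int\phi^*f\Big|\le C\bar m(t)\|f\|_1 .
\end{equation}
In particular, $M(t):=\int u(t)\to M^*$.
\end{prop}

\begin{proof}
Let $g$ be bounded and vanish in $\H$. Fubini's theorem, applied to each term of the series, gives
\begin{equation}\label{adjoint}
\int g\,P_tf=\int f\,P_t^*g .
\end{equation}
Take $g=\phi^*$ for the first assertion. For the second, take $g=\one_\Omega$ and use \eqref{tophi}.
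\end{proof}

\section{Far-field limit}\label{sec:far}

We divide the time interval $[0,T]$ into three parts. For $0<A<T/2$, \eqref{duhamel} gives
\begin{equation}\label{three}
\big|u(T)-P_AS_{T-2A}u(A)\big|\le\int_A^{T-A}S_{T-s}|\B u(s)|\,ds .
\end{equation}
The right-hand side will be negligible. The function $S_{T-2A}u(A)$ is the far field: it feels the holes only through the initial loss of mass. The last factor $P_A$ will produce the profile $\phi$.

In the rest of this section $N\ge3$, $\H$ is bounded, $u_0\ge0$ and $\|u_0\|\le1$. We take $T,\ep,\eta$ as in Section~\ref{sec:free}, and put
$$
A=T/4,\qquad U(t)=v(t)*u_0+\eta,\qquad G(t)=v(t)*(\phi^*u_0).
$$
Note that $\bar m(A)\le C\ep$, $V(t)*u_0\le U(t)$ and $S_sU(t)=U(t+s)$. Also, $U$ satisfies \eqref{harnack}.

\begin{lema}\label{lem:hole}
Let $E$ be a translate of $\H$ or of $-\H$, and let $t\in[3T/4,T]$. For every $x$,
$$
\int_0^A\int_E\Big(|v(x-w,t-s)-v(x,t)|+\ep V(x-w,t-s)\Big)\,\mu_{s+1}(dw)\,ds\le C\ep V(x,t).
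$$
\end{lema}

\begin{proof}
Since $E$ is covered by a fixed number of unit balls, we may assume that $E=B(w_0;1)$. Then $\mu_{s+1}(E)\le Cv(w_0,s+1)$. By \eqref{harnack}, the integrand is at most
$$
|v(x-w_0,t-s)-v(x,t+1)|+C\ep V(x-w_0,t-s)+C\ep V(x,t).
$$
As $T\ge4$, we have $s+1\le(t+1)/2$. For the first two terms we use Propositions~\ref{prop:sharp} and~\ref{prop:product} with $(s+1,t+1)$ in place of $(s,t)$, together with $V(x,t+1)\le CV(x,t)$. For the third we use \eqref{decay}.
\end{proof}

\begin{prop}\label{prop:far}
We have $|S_{T-2A}u(A)-G(T-A)|\le C\ep U(T-A)$ in $\R^N$.
\end{prop}

\begin{proof}
Let $t=T-A$. Since $0\le u(A)\le S_Au_0$, \eqref{smooth} gives
$$
|S_{t-A}u(A)-v(t-A)*u(A)|\le C\ep U(t).
$$
The series for $P_s$ shows that $\B P_s$ has an integral kernel $b_s$ with $0\le b_s(z,y)\le\one_\H(z)(J*\mu_s)(z-y)$. Fix $x$ and let $f(y)=v(x-y,t)u_0(y)$. By \eqref{duhamel},
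\begin{align*}
\big(v(t-A)*u(A)\big)(x)&=\int f-\int_0^A\iint v(x-z,t-s)\,b_s(z,y)u_0(y)\,dz\,dy\,ds,\\
\int P_Af&=\int f-\int_0^A\iint v(x-y,t)\,b_s(z,y)u_0(y)\,dz\,dy\,ds .
\end{align*}
For each $y$, use \eqref{onestep} and Lemma~\ref{lem:hole} at the point $x-y$, with $w=z-y$ and $E=\H-y$. It follows that the two expressions differ by at most $C\ep U(x,t)$. Finally, $\int\phi^*f=G(x,t)$, so \eqref{mass} gives $|\int P_Af-G(x,t)|\le C\ep U(x,t)$.
\end{proof}

\begin{prop}\label{prop:middle}
The right-hand side of \eqref{three} is at most $C\ep U(T)$.
\end{prop}

\begin{proof}
Cover $\H$ by finitely many balls $B(z_j;1)$, and let $A\le s\le T-A$. By Proposition~\ref{prop:harnack},
$$
0\le\B u(s)\le\one_\H\,(J*S_su_0)\le C\one_\H\,U(s)\le C\sum_jU(z_j,s)\,v_0(\cdot-z_j).
$$
Hence $S_{T-s}\B u(s)(x)\le C\sum_jU(z_j,s)\,v(x-z_j,T-s)$. Apply \eqref{product} with the smaller of $s$ and $T-s$ in the role of $s$. This gives
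$$
v(z_j-y,s)\,v(x-z_j,T-s)\le CT^{-N/2}V(x-y,T).
$$
Also, $\eta\,v(x-z_j,T-s)\le CT^{-N/2}\eta$. Therefore $S_{T-s}\B u(s)\le CT^{-N/2}U(T)$. We integrate in $s$ and use $T^{1-N/2}\le\ep$.
\end{proof}

\section{Near-field limit}

It remains to identify the action of $P_A$ on the far field.

\begin{prop}\label{prop:near}
Under the assumptions of Section~\ref{sec:far}, $|P_AG(T-A)-\phi\,G(T)|\le C\ep U(T)$.
\end{prop}

\begin{proof}
By \eqref{duhamel}, $P_AG(T-A)=G(T)-\int_0^AP_s\B G(T-s)\,ds$. Comparing with \eqref{P1} and using $P_s\le S_s$, we get
$$
\big|P_AG(T-A)(x)-G(x,T)P_A1(x)\big|\le\int_0^A\int_{x-\H}\big|(J*G)(x-w,T-s)-G(x,T)\big|\,\mu_s(dw)\,ds .
$$
Since $|J*v-v|\le C\ep V$ by \eqref{harnack}, the integrand is at most
$$
\int\Big(|v(x-y-w,T-s)-v(x-y,T)|+C\ep V(x-y-w,T-s)\Big)u_0(y)\,dy .
$$
By \eqref{onestep} and Lemma~\ref{lem:hole}, applied at the points $x-y$, the whole integral is at most $C\ep U(x,T)$. We conclude by \eqref{tophi}.
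\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By linearity we may assume that $u_0\ge0$ and $\|u_0\|=1$. Let $T=t$ and $\ep=\lambda/\sqrt t$. If $\ep>\ep_0$, then \eqref{rate} is trivial, because its left-hand side is at most $2S_tu_0$. Otherwise we combine \eqref{three} with Propositions~\ref{prop:far}, \ref{prop:middle} and~\ref{prop:near}. Since $P_AU(T-A)\le U(T)$, we obtain
$$
|u(T)-\phi\,G(T)|\le C\ep U(T).
$$
By \eqref{smooth}, $|G(T)-S_T(\phi^*u_0)|\le C\ep U(T)$ and $U(T)\le C(S_Tu_0+\eta)$. This proves \eqref{rate}.

For $\lambda=1$ and $t$ large, the same estimates and Corollary~\ref{cor:der} give
\begin{equation}\label{lambda1}
\|u(t)-\phi\,(v(t)*(\phi^*u_0))\|_\infty+\|\nabla v(t)\|_\infty\le Ct^{-(N+1)/2}.
\end{equation}
The last assertion of the theorem follows from the mean value theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:low}\,{\rm(i)}]
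Now $\H$ is only assumed to have finite measure. In both cases \eqref{subexp} holds; for $N\ge3$ this is Proposition~\ref{prop:product}. Assume that $\|u_0\|\le1$, and keep $A$ fixed while $T\to\infty$.

By Corollary~\ref{cor:ratio}, $\|\B u(s)\|\le C\|u(s)\|_\infty\le Cm(s)$. By the same corollary, the right-hand side of \eqref{three} is at most $C\int_A^{T-A}m(T-s)m(s)\,ds$, and
$$
\|S_{T-2A}u(A)-M(A)v(T)\|_\infty=o(m(T)).
$$
Moreover, by dominated convergence,
$$
\|P_Av(T)-v(T)P_A1\|_\infty\le\int\|v(\cdot-y,T)-v(T)\|_\infty\,\mu_A(dy)=o(m(T)).
$$
Finally, $\|M(A)P_A1-M^*\phi\|_\infty\le C\bar m(A)$ by \eqref{tophi} and \eqref{mass}. Altogether,
$$
\limsup_{T\to\infty}\frac{\|u(T)-M^*\phi\,v(T)\|_\infty}{m(T)}\le C\bar m(A)+\limsup_{T\to\infty}\frac C{m(T)}\int_A^{T-A}m(s)m(T-s)\,ds .
$$
The right-hand side tends to zero as $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
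If the second moment is infinite, then $W(t)\to\infty$. Lemma~\ref{lem:esseen} gives $t^{N/2}m(t)\to0$, and we apply Corollary~\ref{cor:ratio}. If it is finite, \eqref{fourier} gives
$$
t^{N/2}\|v(t)-\Gamma(t)\|_\infty\le\int\Big|\hat v_0(\xi/\sqrt t)\,e^{-t\Psi(\xi/\sqrt t)-i\sqrt t\,b\cdot\xi}-e^{-\xi\cdot\Sigma\xi/2}\Big|\,d\xi .
$$
By \eqref{lower}, the region $|\xi|\ge\sqrt t$ makes an exponentially small contribution. Elsewhere the integrand is at most $2e^{-c|\xi|^2}$ and tends to zero. With a finite third moment, Taylor's formula bounds it there by $Ct^{-1/2}(|\xi|+|\xi|^3)e^{-c|\xi|^2}$. Together with Theorems~\ref{thm:main} and~\ref{thm:rate}, this proves (i) and the upper bound in (ii).

For the lower bound take $u_0=v_0(\cdot-y)$ with $|y|$ large. Let $f=\phi^*u_0$ and $z=\int xf(x)\,dx$. Since $\phi^*\to1$ at infinity, $|z|\ge|y|/2$. By \eqref{lambda1} and the previous paragraph,
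$$
\|u(t)-\phi\,(\Gamma(t)*f)\|_\infty\le C_0t^{-(N+1)/2},
$$
with $C_0$ independent of $y$. Let $\gamma$ be the centered Gaussian density with covariance $\Sigma$, and let $x_t=tb+\sqrt t\,z/|z|$. Then $\phi(x_t)\to1$ and
$$
t^{(N+1)/2}\big(\Gamma(t)*f-M^*\Gamma(t)\big)(x_t)\to-z\cdot\nabla\gamma(z/|z|)\ge c|y| .
$$
It suffices to choose $y$ with $c|y|>C_0+1$.
\end{proof}

\section{Low dimensions}

In this section $J$ is even. Then $\phi^*=\phi$, $P_t^*=P_t$ and, by \eqref{fourier},
\begin{equation}\label{even}
m(t)=v(0,t)=(2\pi)^{-N}\int\hat v_0\,e^{-t\psi}\,d\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:low}\,{\rm(ii)}]
Here constants may depend on $u_0$. By \eqref{even} and Corollary~\ref{cor:ratio}, $v(t)/m(t)\to1$ pointwise. Hence \eqref{result} implies that $u(t)/m(t)\to M^*\phi$ pointwise and boundedly. By the last assertion of Proposition~\ref{prop:phi}, for all large $s$ and $s'$,
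\begin{equation}\label{twosided}
\int_\H(J*u(s))(J*u(s'))\ge c\,m(s)m(s').
\end{equation}
Fix a large $A$, and consider
$$
\Delta(t)=\int u(A)\,\big(S_{t-2A}-P_{t-2A}\big)u(A)\,dx .
$$
By \eqref{adjoint}, $\int u(A)P_{t-2A}u(A)=\int u_0u(t)$. Using Corollary~\ref{cor:ratio} for the other term, we get $\Delta(t)/m(t)\to M(A)^2-(M^*)^2$. On the other hand, by \eqref{duhamel} and the symmetry of $S_t$,
$$
\Delta(t)=\int_A^{t-A}\int_\H(J*u(s))\,S_{t-A-s}u(A)\,dx\,ds .
$$
For $s\le t-1-A$ we have $S_{t-A-s}u(A)\ge S_1u(t-1-s)\ge e^{-1}J*u(t-1-s)$. So \eqref{twosided} gives
$$
\Delta(t)\ge c\int_A^{t-1-A}m(s)m(t-1-s)\,ds .
$$
Since $m(t-1)\ge m(t)$, the upper limit in \eqref{subexp} is at most $C(M(A)^2-(M^*)^2)$. This tends to zero as $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}\,{\rm(iii)}]
We use a mixture of Gaussians,
$$
J(x)=\sum_{j\ge1}2^{-j}(4\pi R_j^2)^{-N/2}e^{-|x|^2/(4R_j^2)},\qquad\psi(\xi)=\sum_{j\ge1}2^{-j}\big(1-e^{-R_j^2|\xi|^2}\big),
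$$
where $R_1=1$ and the radii $R_{j+1}\ge4R_j$ are chosen below. This kernel is smooth, positive and radially decreasing. Since $\psi\ge2^{-j-1}$ for $|\xi|\ge1/R_j$, \eqref{even} gives
$$
\int_0^\infty m=(2\pi)^{-N}\int\frac{\hat v_0}\psi\,d\xi\le C+C\sum_j2^jR_j^{-N}<\infty .
$$

Suppose that $R_1,\dots,R_k$ have been chosen. Let $\psi_k$ be the sum of the first $k$ terms of $\psi$, and define $m_k$ by \eqref{even} with $\psi_k$ in place of $\psi$. Then $m_k$ is nonincreasing. As $\psi_k\le R_k^2|\xi|^2$, we have $m_k(t)\ge c_kt^{-N/2}$ for $t\ge1$. Because $N\le2$, there is $t_k>2k$ with $\int_k^{t_k-k}m_k\ge2$. Whatever the later radii are,
$$
\psi_k+2^{-k}\big(1-e^{-R_{k+1}^2|\xi|^2}\big)\le\psi\le\psi_k+2^{-k}.
$$
The upper bound gives $m(s)\ge e^{-2^{-k}s}m_k(s)$ for all $s$. By the lower bound and dominated convergence, we can choose $R_{k+1}$ so large that $m(t_k)\le2e^{-2^{-k}t_k}m_k(t_k)$. Then
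$$
\int_k^{t_k-k}m(s)m(t_k-s)\,ds\ge e^{-2^{-k}t_k}m_k(t_k)\int_k^{t_k-k}m_k(s)\,ds\ge m(t_k)
$$
for every $k$, so \eqref{subexp} fails.

Since $J>0$, we have $\phi=J*\phi>0$ in $\Omega$. Hence $M^*>0$ for every nontrivial $u_0\ge0$, and part (ii) shows that \eqref{result} fails.
\end{proof}

\end{document}
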